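# The Loewner equation on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every evolution family in the unit disc the Loewner equation remains valid for initial points on the unit circle, outside a set of Hausdorff dimension zero. No boundary regularity is assumed. In the scale of capacities with kernels $\log(1/r)\,(\log\log(1/r))^\gamma$, the critical exponent is $\gamma=2$ for the exceptional set and $\gamma=1$ for its contact points. At an individual contact point the equation holds under a Dini condition, which is sharp. We also construct an evolution family with a boundary fixed point at which the Herglotz vector field is holomorphic and non-zero at almost every time.

## 1. Introduction

Loewner's method [12], in the form given to it by Kufarev and Pommerenke (see [14, Chapter 6]), represents conformal maps as the flow of a time-dependent holomorphic vector field. Bracci, Contreras and Díaz-Madrigal [3] placed its radial and chordal variants, together with one-parameter semigroups, in a single framework. There the evolution families $(\varphi_{s,t})$ of the unit disc $\mathbb D$ correspond to the Herglotz vector fields $G$ through the equation
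$$
\frac{\partial\varphi_{s,t}(z)}{\partial t}=G(\varphi_{s,t}(z),t),\qquad \varphi_{s,s}(z)=z. \tag{1.1}
$$
Every univalent self-map of $\mathbb D$ belongs to some evolution family.

Equation (1.1) concerns interior points, whereas the shape of $\varphi_{s,t}(\mathbb D)$ is described by boundary values. In this paper we determine to what extent (1.1) also governs the points of $\mathbb T:=\partial\mathbb D$. The difficulty is that $G$ may be singular on the whole circle and is only measurable in $t$.

Earlier work covers three special situations.

- For one-parameter semigroups, angular limits exist everywhere and depend continuously on time [8, 10]. Contact points that are not fixed move along arcs across which the generator is holomorphic [5], and the orbits in $\mathbb D$ are rectifiable [1].
- For the slit equation, solutions issuing from the singular point have been studied under regularity assumptions on the driving function or on the slit; see, e.g., [13, 16, 17].
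- For general evolution families, Bracci, Contreras, Díaz-Madrigal and Gumenyuk [4, Theorem 3.5] proved that (1.1) holds at *regular* contact points, that is, at points which stay on $\mathbb T$ with finite angular derivative. They used this to characterize boundary regular fixed points.

In general nothing can be asserted at every point of $\mathbb T$, since angular limits may fail to exist. Beurling's theorem [2] provides them outside a set of logarithmic capacity zero, but it does not say how they move.

To state our results, write $\varphi_t:=\varphi_{0,t}$. A point $\sigma\in\mathbb T$ is a *contact point* of $\varphi_t$ if the angular limit $\varphi_t(\sigma)$ exists and lies on $\mathbb T$.

**Definition 1.1.** We say that *the Loewner equation holds at $\sigma\in\mathbb T$ on $[0,T]$* if:

- **(L1)** the angular limit $\sigma(t):=\varphi_t(\sigma)$ exists for every $t\in[0,T]$;
- **(L2)** the value $G(\sigma(t),t)$, understood as an angular limit when $\sigma(t)\in\mathbb T$, exists for a.e. $t$, is integrable on $[0,T]$, and
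$$\sigma(t)=\sigma+\int_0^tG(\sigma(s),s)\,ds,\qquad 0\le t\le T;$$
- **(L3)** $\displaystyle\int_0^T|G(\varphi_t(r\sigma),t)-G(\sigma(t),t)|\,dt\to0$ as $r\to1^-$.

Thus the boundary trajectory has finite length, solves (1.1), and is the limit in variation of interior trajectories. It may stay on $\mathbb T$ or enter the disc.

For $\gamma\ge0$, let $C_\gamma$ be the capacity on $\mathbb T$ whose kernel behaves like
$$\log\frac1r\,\Big(\log\log\frac1r\Big)^{\gamma}\qquad\text{as } r\to0;$$
see §2.3. The null sets of $C_0$ are those of logarithmic capacity. The following is our main result.

**Theorem 1.2.** *Let $(\varphi_{s,t})$ be any evolution family and let $T>0$. Let $E$ be the set of points of $\mathbb T$ at which the Loewner equation does not hold on $[0,T]$. Then:*

1. *$C_\gamma(E)=0$ for every $\gamma>2$. In particular, $E$ has Hausdorff dimension zero.*
2. *The contact points of $\varphi_T$ that belong to $E$ form a set of $C_\gamma$-capacity zero for every $\gamma>1$.*

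Taking the union over $T\in\mathbb N$ gives one exceptional set for all times. Both exponents are best possible. In particular, the exceptional set can be larger than in Beurling's theorem.

**Theorem 1.3.** *Let $0\le\gamma<2$. There exist an evolution family of order $\infty$, with every $\varphi_t$ continuous on $\overline{\mathbb D}$, and a compact set $A\subset\mathbb T$ with $C_\gamma(A)>0$, such that $[0,1]\ni t\mapsto\varphi_t(\sigma)$ has infinite length for every $\sigma\in A$. If $\gamma<1$, one can also arrange that $\varphi_1(A)\subset\mathbb T$.*

There is also a sharp test at a given point. By the Julia–Wolff–Carathéodory theorem, $\sigma$ is a regular contact point of $\varphi_T$ exactly when $1-|\varphi_T(r\sigma)|=O(1-r)$. Much less is needed for the equation to hold.

**Theorem 1.4.**

1. *Let $(\varphi_{s,t})$ be an evolution family and let $\sigma\in\mathbb T$ satisfy*
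$$\int_0^1\frac{1-|\varphi_T(r\sigma)|}{1-r}\,dr<\infty. \tag{1.2}$$
*Then $\sigma$ is a contact point of $\varphi_T$, and the Loewner equation holds at $\sigma$ on $[0,T]$.*
2. *Let $\omega$ be a concave increasing homeomorphism of $[0,1]$ with $\int_0^1\omega(y)\,dy/y=\infty$. There exist an evolution family of order $\infty$ and a contact point $\sigma$ of $\varphi_1$ such that $1-|\varphi_1(r\sigma)|=O(\omega(1-r))$ and the trajectory of $\sigma$ has infinite length on $[0,1]$.*

In particular, a common boundary fixed point satisfying (1.2) is a null point of $G(\cdot,t)$ for a.e. $t\le T$. Example 6.1 shows that without (1.2) this can fail at almost every time.

Section 3 gives a criterion for (L1)–(L3) and proves Theorem 1.4(1). Theorem 1.2 is proved in Section 4 by a variant of Beurling's length–area method, in which the flux of the vector field through circles near $\mathbb T$ replaces the area of the image. Theorem 1.3 is proved in Section 5 and Theorem 1.4(2) in Section 6.

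## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line.

### 2.1. Evolution families and Herglotz vector fields

A *Herglotz vector field of order $d\in[1,\infty]$* is a function $G:\mathbb D\times[0,\infty)\to\mathbb C$ such that:

- $G$ is holomorphic in $z$ and measurable in $t$;
- on each compact subset of $\mathbb D$, $|G|$ is bounded by a function of $t$ of class $L^d_{\rm loc}$;
- for a.e. $t$, $G(z,t)=(\tau-z)(1-\bar\tau z)p(z)$ for some $\tau\in\overline{\mathbb D}$ and some holomorphic $p$ with $\operatorname{Re}p\ge0$, both depending on $t$.

By [3], the *evolution families of order $d$* are exactly the flows (1.1) of such fields. Their elements are univalent and satisfy $\varphi_{u,t}\circ\varphi_{s,u}=\varphi_{s,t}$. The function $s\mapsto\varphi_{s,t}(z)$ is absolutely continuous and [3, §6]
$$\partial_s\varphi_{s,t}(z)=-G(z,s)\,\varphi_{s,t}'(z)\qquad\text{for a.e. } s. \tag{2.1}$$

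### 2.2. Reduction to the radial case

Put $w(t)=\varphi_t(0)$, $b(t)=\varphi_t'(0)/|\varphi_t'(0)|$ and
$$h_t(z)=\frac{b(t)z+w(t)}{1+\overline{w(t)}\,b(t)z}.$$
The functions $w$ and $b$ are locally absolutely continuous, and $h_0=\mathrm{id}$. By [7, Lemma 2.8], the maps $h_t^{-1}\circ\varphi_{s,t}\circ h_s$ form an evolution family. They fix the origin with positive derivative, and their field $\widetilde G$ satisfies
$$G(h_t(z),t)=\partial_th_t(z)+h_t'(z)\widetilde G(z,t).$$
On $\overline{\mathbb D}\times[0,T]$ the function $h_t'(z)$ is continuous and has no zeros, while $\partial_th_t(z)$ is continuous in $z$ and dominated by an integrable function of $t$. Hence the two families have the same contact points, and each of (L1)–(L3) and (1.2) passes from one to the other.

We may therefore assume that
$$G(z,t)=-z\int\frac{e^{i\xi}+z}{e^{i\xi}-z}\,d\mu_t(\xi),$$
where the $\mu_t$ are positive measures on $\mathbb R/2\pi\mathbb Z$. The *driving measure* $d\mu=d\mu_t\,dt$ has finite total mass $m$ over $[0,T]$.

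We use the coordinate $z=e^{i\zeta}$, with $\zeta=x+iy$ in the upper half-plane $\mathbb H$, and identify $\mathbb T$ with $\mathbb R/2\pi\mathbb Z$. The family lifts to the flow $(\phi_{s,t})$ of
$$H(\zeta,t)=\int k_\xi(\zeta)\,d\mu_t(\xi),\qquad k_\xi(\zeta):=\cot\frac{\xi-\zeta}{2}.$$
Each $\phi_{s,t}$ is injective on the cylinder $\mathbb H/2\pi\mathbb Z$, and $\phi_{s,t}(\zeta)-\zeta$ is periodic and bounded as $y\to\infty$. All area integrals below are taken on this cylinder. Direct computation gives
$$\operatorname{Im}k_\xi(\zeta)=\frac{\sinh y}{\cosh y-\cos(\xi-x)},\qquad |k_\xi'(\zeta)|=\frac{\operatorname{Im}k_\xi(\zeta)}{\sinh y}\le\frac{\operatorname{Im}k_\xi(\zeta)}{y}. \tag{2.2}$$

Write $\phi_t=\phi_{0,t}$ and
$$Y_t(\zeta)=\operatorname{Im}\phi_t(\zeta),\qquad \dot Y_t(\zeta)=\operatorname{Im}H(\phi_t(\zeta),t)\ge0.$$
By the Schwarz–Pick lemma, and since $\operatorname{Im}k_\xi\le3$ for $y\ge1$,
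$$|\phi_t'(\zeta)|\le Y_t(\zeta)/y,\qquad Y_T(\zeta)\le\max(y,1)+3m. \tag{2.3}$$

### 2.3. Capacities

Let $L(s)=\log\log(100/s)$ for $0<s\le\pi$. This function is decreasing and greater than $1$. Put $K_\gamma(r)=\int_r^\pi L(s)^\gamma\,ds/s$. For a finite positive measure $\nu$ on $\mathbb R/2\pi\mathbb Z$, with $|x-x'|$ denoting arc distance, set
$$\theta_\nu(s)=(\nu\times\nu)\{|x-x'|\le s\},$$
$$I_\gamma(\nu)=\iint K_\gamma(|x-x'|)\,d\nu\,d\nu=\int_0^\pi\theta_\nu(s)L(s)^\gamma\,\frac{ds}s .$$
We write $C_\gamma(E)=0$ if $E$ lies in a Borel set which is null for every $\nu$ with $I_\gamma(\nu)<\infty$. By Frostman's lemma such a set has Hausdorff dimension zero; see [6].

For a Borel function $\rho\ge0$ and $0<\delta\le3/2$, put
$$\Gamma_\delta(x)=\{x'+iy\in\mathbb H:\ |x'-x|\le y\le\delta\},\qquad S_\delta\rho(x)=\int_{\Gamma_\delta(x)}\rho\,\frac{dA}{y}.$$
The next lemma is a standard form of the length–area method.

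**Lemma 2.1.**

1. *Let $u\ge0$ be subharmonic in $\mathbb H$ and let $\delta\le1$. If $u\le\rho$ on the discs $D(x+iy,y/2)$, $0<y\le\delta$, then*
$$\int_0^\delta u(x+iy)\,dy\le2\,S_{3\delta/2}\rho(x).$$
2. *With the norm taken in $L^2(\{0<y\le\delta\})$,*
$$\int S_\delta\rho\,d\nu\le\|\rho\|_2\,\big(2I_\gamma(\nu)\big)^{1/2}L(2\delta)^{-\gamma/2}.$$

*Proof.* (1) Bound $u(x+iy)$ by the mean of $\rho$ over $D(x+iy,y/2)$ and integrate in $y$. If $x'+iy'$ lies in this disc, then it lies in $\Gamma_{3\delta/2}(x)$ and $2y'/3<y<2y'$. Its total weight is thus at most $\int_{2y'/3}^{2y'}4(\pi y^2)^{-1}dy=4/(\pi y')$.

(2) The left side equals $\int_{y\le\delta}\rho(x+iy)\,\nu([x-y,x+y])\,dA/y$. Moreover,
$$\int_0^{2\pi}\nu([x-y,x+y])^2\,dx\le2y\,\theta_\nu(2y).$$
By the Cauchy–Schwarz inequality, the left side is at most $\|\rho\|_2\big(2\int_0^{2\delta}\theta_\nu(s)\,ds/s\big)^{1/2}$. It remains to use the monotonicity of $L$. ∎

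## 3. A criterion at a single boundary point

We measure the radial variation of all the velocities at once. Put
$$B(\zeta)=\int_0^T\!\!\int\big|(k_\xi\circ\phi_t)'(\zeta)\big|\,d\mu_t(\xi)\,dt,\qquad V(x)=\int_0^1B(x+iy)\,dy.$$
The function $B$ is continuous and subharmonic, and $V$ is lower semicontinuous. By (2.2),
$$B(\zeta)\le\int_0^T|\phi_t'(\zeta)|\,\frac{\dot Y_t(\zeta)}{Y_t(\zeta)}\,dt. \tag{3.1}$$

**Proposition 3.1.** *If $V(x)<\infty$, then the Loewner equation holds at $e^{ix}$ on $[0,T]$.*

*Proof.* Let $F_y(t,\xi)=k_\xi(\phi_t(x+iy))$. Then $F_1$ is bounded, and
$$\int_0^1\|\partial_yF_y\|_{L^1(\mu)}\,dy=V(x).$$
Hence $F_y$ converges as $y\to0$ to a finite function $F_0$, both $\mu$-a.e. and in $L^1(\mu)$. Consequently
$$\phi_t(x+iy)=x+iy+\int_0^t\!\!\int F_y\,d\mu\ \longrightarrow\ \zeta(t):=x+\int_0^t\!\!\int F_0\,d\mu \tag{3.2}$$
uniformly for $t\in[0,T]$. By Lindelöf's theorem these radial limits are angular limits, which proves (L1).

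Since $k_\xi$ has a pole at $\xi$, for $\mu$-a.e. $(t,\xi)$ we have $\zeta(t)\ne\xi$ modulo $2\pi$ and $F_0(t,\xi)=k_\xi(\zeta(t))$. Thus $\int|k_\xi(\zeta(t))|\,d\mu_t(\xi)<\infty$ for a.e. $t$. If $\zeta(t)$ is real, then $|k_\xi(\zeta)|\le C(1+|k_\xi(\zeta(t))|)$ for $\zeta$ in a Stolz angle at $\zeta(t)$. By dominated convergence, for a.e. $t$,
$$H(\zeta(t),t)=\int F_0(t,\xi)\,d\mu_t(\xi),$$
where the left side is an angular limit if $\zeta(t)$ is real.

Recall that $G(e^{i\zeta},t)=ie^{i\zeta}H(\zeta,t)$. Now (L2) follows from (3.2), and (L3) follows from the convergence $F_y\to F_0$ in $L^1(\mu)$. ∎

**Proof of Theorem 1.4(1).** By (3.1) and (2.3), $B(\zeta)\le Y_T(\zeta)/y$. For $y\le1$, the quantities $y$ and $Y_T(\zeta)$ are comparable to $1-|e^{i\zeta}|$ and $1-|\varphi_T(e^{i\zeta})|$, respectively. So (1.2) gives $V(x)<\infty$ for $\sigma=e^{ix}$, and Proposition 3.1 applies. In particular $\varphi_T(\sigma)$ exists, and (1.2) forces $|\varphi_T(\sigma)|=1$. ∎

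## 4. The proof of Theorem 1.2

The following lemma bounds the flux through a horizontal line of those points whose final height is at most $h$. The bound does not depend on the line.

**Lemma 4.1.** *For all $\varepsilon,h>0$,*
$$\int_0^T\!\!\int_{\{x\in[0,2\pi):\ \operatorname{Im}\phi_{t,T}(x+i\varepsilon)\le h\}}\operatorname{Im}H(x+i\varepsilon,t)\,dx\,dt\le2\pi e\,h.$$

*Proof.* For smooth $2\pi$-periodic $v$, let
$$\mathcal Nv(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{x-\pi}^{x+\pi}\frac{v(x)-v(x')}{1-\cos(x-x')}\,dx'.$$
This operator multiplies $e^{inx}$ by $|n|$, so it is symmetric. If $U$ is periodic and harmonic in $\mathbb H$ and bounded for $y\ge\varepsilon$, then $\partial_yU=-\mathcal NU$ on the line $y=\varepsilon$.

Write $H=H_1+iH_2$ and $u=\operatorname{Im}\phi_{t,T}$. Taking $U=H_2$ and $U=u-y$, we obtain on this line
$$\partial_xH_1=\partial_yH_2=-\mathcal NH_2,\qquad \partial_yu+\mathcal Nu=1 .$$
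By (2.1), $-\partial_tu=H_1\partial_xu+H_2\partial_yu$.

Let $\Psi(s)=h(1-e^{-s/h})$ and $v=\Psi(u)$. Concavity gives
$$v(x)-v(x')\ge\Psi'(u(x))\,(u(x)-u(x')),$$
and hence $\mathcal Nv\ge\Psi'(u)\,\mathcal Nu$. This is the Córdoba–Córdoba inequality [9]. Integrating by parts and using $H_2\ge0$, we find for a.e. $t$
$$
\begin{aligned}
-\frac d{dt}\int_0^{2\pi}v\,dx&=\int_0^{2\pi}\big(H_1\,\partial_xv+H_2\,\Psi'(u)\,\partial_yu\big)\,dx\\
&=\int_0^{2\pi}H_2\,\big(\mathcal Nv+\Psi'(u)\,\partial_yu\big)\,dx\ \ge\ \int_0^{2\pi}H_2\,\Psi'(u)\,dx .
\end{aligned}
$$
The function $t\mapsto\int_0^{2\pi} v\,dx$ is absolutely continuous with values in $[0,2\pi h]$. Since $\Psi'\ge1/e$ on $[0,h]$, integration in $t$ proves the lemma. ∎

We now prove Theorem 1.2. Fix a probability measure $\nu$ with $I_\gamma(\nu)<\infty$. Let $Z$ be the Borel set of those $x$ for which $Y_T(x+iy)\to0$ as $y\to0$. It contains all contact points of $\varphi_T$. By Proposition 3.1, it suffices to show that $V$ is finite $\nu$-a.e. if $\gamma>2$, and $\nu$-a.e. on $Z$ if $\gamma>1$. Constants may depend on $m$, $\gamma$ and $I_\gamma(\nu)$.

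**Step 1.** *Decomposition according to the height of the trajectory.*

Let $\chi_j$ be the indicator function of $(2^{-j},2^{1-j}]$. For $0<y\le3/2$ and $j\in\mathbb Z$, put
$$\rho_j(\zeta)=\int_0^T|\phi_t'(\zeta)|\,\chi_j(Y_t)\,\frac{\dot Y_t}{Y_t}\,dt .$$
By (2.3), there is $j_0\le0$ such that $\rho_j=0$ for $j<j_0$. By (3.1) and (2.3),
$$B\le\sum_{j\ge j_0}\rho_j,\qquad \rho_j(\zeta)\le\frac{2^{-j}}y. \tag{4.1}$$

We claim that for all $j$ and all $h>0$,
$$\int_{\{Y_T\le h\}}\rho_j^2\,dA\le2\pi e\,h. \tag{4.2}$$
Indeed, $\int_0^T\chi_j(Y_t)\dot Y_t/Y_t\,dt\le\log2<1$, so the Cauchy–Schwarz inequality gives
$$\rho_j(\zeta)^2\le2^j\int_0^T|\phi_t'(\zeta)|^2\,\chi_j(Y_t(\zeta))\,\operatorname{Im}H(\phi_t(\zeta),t)\,dt .$$
Integrate over $\{Y_T\le h\}$ and, for each $t$, substitute $w=\phi_t(\zeta)$. As $\phi_t$ is injective, the result is at most
$$2^j\int_0^T\!\!\int_{\{\operatorname{Im}\phi_{t,T}\le h\}}\chi_j(\operatorname{Im}w)\,\operatorname{Im}H(w,t)\,dA(w)\,dt .$$
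The strip of integration has height $2^{-j}$. Applying Lemma 4.1 on each of its horizontal lines proves (4.2). Taking $h=2+3m$, we get in particular
$$\|\rho_j\|_2\le C\qquad\text{for all } j. \tag{4.3}$$

**Step 2.** *Reduction to very short cones.*

For $j\ge1$ put $\delta_j=\exp(-2^{j/2})$. Then $L(3\delta_j)\ge j/3$. By (4.1),
$$S_{3/2}\rho_j(x)-S_{\delta_j}\rho_j(x)\le2^{1-j}\log\frac3{2\delta_j}\le C\,2^{-j/2}.$$
Lemma 2.1(1), applied to $B$, now yields
$$V(x)\le C+2\sum_{j_0\le j\le0}S_{3/2}\rho_j(x)+2\sum_{j\ge1}S_{\delta_j}\rho_j(x). \tag{4.4}$$
The finite sum is $\nu$-integrable by (4.3) and Lemma 2.1(2).

**Step 3.** *Assertion (1) holds.*

By (4.3) and Lemma 2.1(2),
$$\int S_{\delta_j}\rho_j\,d\nu\le C\,j^{-\gamma/2}.$$
If $\gamma>2$, these bounds are summable, so $\int V\,d\nu<\infty$.

**Step 4.** *If $\gamma>1$, then for $\nu$-a.e. $x\in Z$ and all sufficiently large $j$ we have $Y_T\le2/j$ on $\Gamma_{\delta_j}(x)$.*

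Let $J$ be a power of $2$ and $h=1/J$. Let $Z_J$ be the set of $x\in Z$ such that $Y_T>h$ somewhere in $\Gamma_{\delta_J}(x)$.

Take $x\in Z_J$. By Harnack's inequality, $Y_T(x+iy)>h/3$ for some $y\le\delta_J$. Since $x\in Z$, there is a smallest $y_1\in(0,\delta_J]$ with $Y_T(x+iy_1)=h/3$. Harnack's inequality also gives $Y_T\le h$ on the discs $D(x+iy,y/2)$, $0<y\le y_1$. Put $\rho=|\phi_T'|\,\mathbf 1_{\{Y_T\le h\}}$. By Lemma 2.1(1),
$$\frac h3\le\int_0^{y_1}|\phi_T'(x+iy)|\,dy\le2\,S_{3\delta_J/2}\rho(x).$$

Since $\phi_T$ is injective, $\|\rho\|_2^2\le2\pi h$. Lemma 2.1(2) therefore gives
$$\nu(Z_J)\le C\,h^{-1/2}J^{-\gamma/2}=C\,J^{(1-\gamma)/2}.$$
This is summable over the powers of $2$. By the Borel–Cantelli lemma, $\nu$-a.e. point belongs to only finitely many sets $Z_J$. The claim follows by taking $J\le j<2J$.

**Step 5.** *Assertion (2) holds.*

Put $\tilde\rho_j=\rho_j\mathbf 1_{\{Y_T\le2/j\}}$. By (4.2) and Lemma 2.1(2),
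$$\int S_{\delta_j}\tilde\rho_j\,d\nu\le C\,j^{-(1+\gamma)/2},$$
which is summable for $\gamma>1$. By Step 4, for $\nu$-a.e. $x\in Z$ we have $S_{\delta_j}\rho_j(x)=S_{\delta_j}\tilde\rho_j(x)$ for all large $j$. Each individual term in (4.4) is finite $\nu$-a.e. Hence $V$ is finite $\nu$-a.e. on $Z$, and the theorem is proved. ∎

The field $G(\cdot,t)$ need not belong to the Hardy space $H^1$ for any $t$, as the slit equation shows. Its composition with the flow does, for almost every $t$.

**Corollary 4.2.** *For every evolution family and every $T>0$,*
$$\int_0^T\|G(\varphi_t(\cdot),t)\|_{H^1}\,dt<\infty.$$
*In particular, $t\mapsto\varphi_t$ is a locally absolutely continuous curve in $H^1$.*

*Proof.* By §2.2 it is enough to treat the radial case. For $0<y\le1$ we have $\int_0^T|H(\phi_t(x+iy),t)|\,dt\le C+V(x)$. By Step 3, $V$ is Lebesgue integrable. Integrate in $x$ and let $y\to0$, using the monotonicity of the integral means of $G(\varphi_t(\cdot),t)$. ∎

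## 5. Large sets of trajectories of infinite length

This section proves Theorem 1.3, in the coordinate $\zeta$. By a *block* we mean a family $(\mu_t)_{0\le t\le\tau}$, piecewise constant in $t$, of finitely supported even measures of mass at most $1$. Its *final map* is $\Phi=\phi_{0,\tau}$.

The flow of a block extends continuously to $\overline{\mathbb H}$. Indeed, for a constant, finitely supported measure, the Kœnigs function of the flow maps $\mathbb D$ onto the plane minus finitely many radial rays. The flow thus maps $\mathbb D$ onto the disc minus finitely many slits, and Carathéodory's continuity theorem [15, Theorem 2.1] applies.

Let $\lambda$ be normalized Lebesgue measure on $\mathbb R/2\pi\mathbb Z$.

**Lemma 5.1.** *Let $0\le\gamma<2$. For every large multiple $N$ of $4$ there exist a block with duration $\tau_N$ and final map $\Phi_N$, a finite union $W_N$ of closed arcs, a probability measure $\nu_N$ on $W_N$ with bounded piecewise continuous density, and $\eta_N>0$, such that:*

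1. *$\tau_N\to0$ and $\sup|\Phi_N(\zeta)-\zeta|\to0$ as $N\to\infty$.*
2. *Every trajectory of the block that starts in $\overline{\mathbb H}$ within distance $\eta_N$ of $W_N$ has length greater than $1$. If $\gamma<1$ and such a trajectory starts on $\mathbb R$, then it stays on $\mathbb R$.*
3. *For every bounded piecewise continuous $f\ge0$, we have $\int f\,d\nu_N\to\int f\,d\lambda$ and $I_\gamma(f\nu_N)\to I_\gamma(f\lambda)$.*

*Proof.* All constants are independent of $N$ and of the integers $P,M\in[1,\log N]$ chosen below.

**Step 1.** *A block of duration $1$ in which many points travel a distance of order $\log N$.*

Let $\xi_l=(2l+1)\pi/N$. For each of the $N/4$ indices with $\pi/2<\xi_l<\pi$, put
$$H_l=\tfrac14(k_{\xi_l}+k_{-\xi_l}).$$
The mean of $k_{\xi_l}$ over a full period of indices is $\tan(N\zeta/2)$. Hence the mean of the $H_l$ is
$$\overline H(\zeta)=\tan\frac{N\zeta}2-R(\zeta),\qquad R=\frac1N\sum_{|\xi_l|<\pi/2}k_{\xi_l}.$$
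On $\Delta=[2\pi/3,5\pi/6]$ we have $|R|+|R'|\le C$.

Each gap $(\xi_l,\xi_{l+1})\subset\Delta$ contains a zero $x_l$ of $\overline H$, and $|\tan(Nx_l/2)|\le C$. Thus $x_l$ is at distance at least $2c_1/N$ from the ends of its gap, and $|\overline H'|\le C_1N$ within distance $c_1/N$ of $x_l$. Let $X$ be the union of the intervals
$$|x-x_l|\le e^{-2C_1N}.$$
There are at least $cN$ of them. For $0\le t\le1$, the trajectories of $\overline H$ starting in $X$ stay within $e^{-C_1N}$ of the points $x_l$.

Divide $[0,1]$ into $nN/4$ equal intervals and use the fields $H_l$ on them in cyclic order. This rapid alternation is the usual chattering of control theory. By the Lie–Trotter formula, as $n\to\infty$ the trajectories starting in $X$ converge uniformly to the trajectories $x(t)$ of $\overline H$. Their lengths therefore converge, uniformly on $X$, to
$$\int_0^1\frac4N\sum_l|H_l(x(t))|\,dt .$$
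The functions $k_{-\xi_l}$ are uniformly bounded on $\Delta$. So for $x\in\Delta$,
$$\frac4N\sum_l|H_l(x)|\ge\frac1N\sum_{1\le i\le N/12-1}\cot\frac{\pi i}N-C\ge c\log N.$$
Fix $n$ so large that every trajectory starting in $X$ stays in its gap and has length at least $c_2\log N$, where $0<c_2\le1$. Call this block the *sweep*.

Each $H_l$ vanishes at $0$ and satisfies $0<H_l'\le C$ on $[0,\pi/4]$. Running the sweep backwards therefore defines a map $q:[0,\pi/4]\to[0,\pi/4]$ with $q(0)=0$ and $c\le q'\le1$.

**Step 2.** *Sweeping $P$ different sets in succession.*

Call the *push* the block with field $k_\pi(\zeta)=\tan(\zeta/2)$ and duration $2\log8$. Its final map multiplies $\sin(\zeta/2)$ by $8$, and its inverse on $[0,5\pi/6]$ is
$$g(x)=2\arcsin\big(\tfrac18\sin\tfrac x2\big).$$
We have $g(0)=0$, $c\le g'\le1/8$ and $g(\Delta)\subset[1/5,1/3]$.

A *round* is a push followed by a sweep. Consider the block made of $P$ rounds, and put
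$$\Theta_i=(g\circ q)^{\circ i}\circ g,\qquad W=\bigcup_{0\le i<P}\Theta_i(X).$$
A point of $\Theta_i(X)$ arrives in $X$ after $i$ rounds and one push. In the next sweep it travels a distance at least $c_2\log N$. Until the end of that sweep it stays real and avoids the poles of the field. If $P=1$, the end of that sweep is the end of the block.

The block has duration at most $CP$. Since its measures are even, the lines $\operatorname{Re}\zeta\in\pi\mathbb Z$ are invariant. Together with (2.3), this shows that its final map moves every point by at most $CP$.

Let $\nu^0$ be normalized Lebesgue measure on $X$, and put
$$\nu=\frac1P\sum_{0\le i<P}(\Theta_i)_*\nu^0.$$
For $i\ge1$ we have $\Theta_i(\Delta)\subset[0,1/24]$, while $\Theta_0(\Delta)\subset[1/5,1/3]$. Also $(g\circ q)'\ge c$. Hence there is $a=e^{-CP}$ such that $\Theta_i'\ge a$ and the sets $\Theta_i(\Delta)$, $0\le i<P$, are more than $2a$ apart.

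For $s\le a$, an interval of length $2s$ meets at most one of these sets, and its preimage in $\Delta$ has length at most $2s/a$. Thus
$$\theta_\nu(s)\le\frac CP\Big(\frac sa+\frac1N\Big)\qquad\text{and}\qquad\theta_\nu(s)\le e^{2C_1N}\,\frac sa .$$
Put $s_0=ae^{-3C_1N}$. Then $L(a/M)\le C\log\log N$ and $L(s_0/M)\le C\log N$. Use $\theta_\nu\le1$ on $[a,\pi]$, the first bound on $[s_0,a]$, and the second bound on $(0,s_0]$. This gives
$$\int_0^\pi\theta_\nu(s)\,L(s/M)^\gamma\,\frac{ds}s\le CP(\log\log N)^\gamma+\frac CP(\log N)^\gamma. \tag{5.1}$$

**Step 3.** *Rescaling.*

Choose $\beta\in[0,1)$ with $\beta>\gamma-1$, taking $\beta=0$ if $\gamma<1$. Put
$$P=\lfloor(\log N)^\beta\rfloor,\qquad M=\lfloor\tfrac12c_2\log N\rfloor .$$
Apply the classical $M$-th root transform to the block of Step 2, that is, replace its flow by $M^{-1}\phi_{Ms,Mt}(M\zeta)$. The new field is $H(M\zeta,Mt)$. It again comes from a block, because
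$$k_\xi(M\zeta)=\frac1M\sum_{l=0}^{M-1}k_{(\xi+2\pi l)/M}(\zeta).$$
Let $W_N$ be the preimage of $W$ under $x\mapsto Mx$. Let $\nu_N$ be the $2\pi/M$-periodic probability measure whose image under this map is $\nu$.

Durations, displacements and lengths are divided by $M$. Since $P/M\to0$, assertion (1) follows. Each trajectory starting in $W_N$ reaches length $2$ without meeting a pole. If $\gamma<1$, then $P=1$ and it meets no pole during the whole block. Continuous dependence on the initial point and compactness of $W_N$ give (2).

By periodicity, $\nu_N\to\lambda$ weakly. Hence $f\nu_N\to f\lambda$ weakly, and $\theta_{f\nu_N}(s)\to\theta_{f\lambda}(s)$ for each $s$. Periodicity also gives
$$\theta_{\nu_N}(s)\le s\quad\text{for } s\ge\pi/M,\qquad \theta_{\nu_N}(s)=\theta_\nu(Ms)/M\quad\text{for } s\le\pi/M.$$
By (5.1),
$$\int_0^{\pi/M}\theta_{\nu_N}(s)L(s)^\gamma\,\frac{ds}s\le C(\log N)^{\beta-1}(\log\log N)^\gamma+C(\log N)^{\gamma-1-\beta}\longrightarrow0 .$$
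Since $\theta_{f\nu_N}\le\|f\|_\infty^2\,\theta_{\nu_N}$, dominated convergence on $[\pi/M,\pi]$ proves (3). ∎

**Proof of Theorem 1.3.** We choose blocks from Lemma 5.1 inductively, and denote the data of the $k$-th one by $\tau_k,\Phi_k,W_k,\nu_k,\eta_k$. Put $\lambda_0=\lambda$. Given $\lambda_{k-1}=f_{k-1}\lambda$, set
$$\lambda_k=\frac{f_{k-1}\nu_k}{\int f_{k-1}\,d\nu_k}.$$
This is a probability measure on $W_1\cap\dots\cap W_k$ with bounded piecewise continuous density. By taking $N$ large at the $k$-th stage, we arrange that:

- (a) $\tau_k\le2^{-k}$, and $\sup|\Phi_k-\mathrm{id}|\le2^{-k}\eta_j$ for all $j<k$;
- (b) $\sup|\Phi_j\circ\dots\circ\Phi_k-\Phi_j\circ\dots\circ\Phi_{k-1}|\le2^{-k}$ for all $j<k$;
- (c) $I_\gamma(\lambda_k)\le I_\gamma(\lambda_{k-1})+2^{-k}$.

Condition (b) can be met because the maps already chosen are uniformly continuous on $\overline{\mathbb H}$.

Let $A=\bigcap_kW_k$. A weak limit point of $(\lambda_k)$ is a probability measure on $A$. It has finite energy by (c) and lower semicontinuity. Thus $C_\gamma(A)>0$.

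Put $t_k=\sum_{j\ge k}\tau_j\le1$. Run the $k$-th block during $(t_{k+1},t_k]$, and set $\mu_t=0$ for $t>t_1$. This defines an evolution family of order $\infty$, and
$$\phi_{t_j}=\lim_{k\to\infty}\phi_{t_{k+1},t_j}=\lim_{k\to\infty}\Phi_j\circ\dots\circ\Phi_k .$$
By (b) the convergence is uniform on $\overline{\mathbb H}$. It follows that every $\phi_t$ is continuous on $\overline{\mathbb H}$.

Let $x\in A$. By (a), $\phi_{t_{k+1}}(x)$ lies within $\eta_k$ of $x\in W_k$. So the trajectory of $x$ has length greater than $1$ on each interval $[t_{k+1},t_k]$, and its total length is infinite. Its imaginary part is bounded, so its image in $\overline{\mathbb D}$ has infinite length as well.

Finally, let $\gamma<1$. By (a) and Lemma 5.1(2), applied to the blocks $k,k-1,\dots,1$ in turn, the point $\Phi_1\circ\dots\circ\Phi_k(x)$ is real for every $k$. Its limit $\phi_1(x)$ is therefore real. ∎

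## 6. Examples and remarks on Theorem 1.4

In this section we identify $\mathbb D$ with $\mathbb H$ by the Cayley map $z\mapsto(i-z)/(i+z)$, which sends $0$ to $\sigma=1$. Let $H(z,t)$ be holomorphic in $z\in\mathbb H$, measurable in $t$, bounded on compact subsets of $\mathbb H$ uniformly in $t$, and such that $\operatorname{Im}H\ge0$. Then $H$ corresponds to a Herglotz vector field of order $\infty$. We again denote its flow by $(\phi_{s,t})$.

**Proof of Theorem 1.4(2).** Put $y_j=\omega^{-1}(2^{-j})$ and $\Lambda_j=\log(2^{-j}/y_j)$. Then $\Lambda_0=0$, and $(\Lambda_j)$ is non-decreasing by concavity. Moreover,
$$\sum_{j\ge1}2^{1-j}(\Lambda_j-\Lambda_{j-1}+\log2)\ge\int_0^1\omega(y)\,\frac{dy}y=\infty .$$
We can therefore choose $c_j\in[0,1]$ with
$$2^{j+1}c_j\le\Lambda_j-\Lambda_{j-1},\qquad c_j\to0,\qquad\sum c_j=\infty.$$
Choose signs $s_j=\pm1$ such that $\sum s_jc_j$ converges.

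Let $x(t)$ be continuous on $[0,1]$, with $x(0)=0$ and slope $s_jc_j2^j$ on $J_j=[1-2^{1-j},1-2^{-j})$. Define
$$H(z,t)=\frac{c_j}{x(t)+s_j2^{-j}-z}\quad(t\in J_j),\qquad H(z,t)=0\quad(t\ge1).$$
This is the chordal equation with a piecewise linear driving function, which is explicitly solvable on each piece; compare [11]. The curve $x(t)$ is a solution, so $\phi_t(0)=x(t)$ for $t<1$. Its length is $\sum c_j=\infty$.

On $J_j$, the variable $u=s_j2^j(z-x(t))$ satisfies
$$\dot u=c_j4^j\,\frac u{1-u}.$$
This has two consequences for a trajectory in $\mathbb H$ during $J_j$.

- As long as $|u|\le1/2$, the modulus $|u|$ grows by a factor at most $\exp(2^{j+1}c_j)\le e^{\Lambda_j-\Lambda_{j-1}}$.
- The quantity $\operatorname{Im}(\log u-u)$ is constant, so $\operatorname{Im}z$ increases by at most $\pi2^{-j}$.

Let $y_{n+1}/2\le y<y_n/2$. By the first fact, $|\phi_t(iy)-x(t)|<2^{-n-1}$ on $J_1\cup\dots\cup J_n$. By the second fact and the concavity of $\omega$,
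$$\operatorname{Im}\phi_1(iy)\le2^{-n-1}+\pi2^{-n}\le16\,\omega(y).$$
This gives the required bound on $1-|\varphi_1(r\sigma)|$.

It remains to check that $\phi_1(iy)$ has a limit. The real part of a trajectory always moves towards the current pole. After $J_n$, it therefore stays in the smallest closed interval containing its value at the end of $J_n$ and all later poles. These intervals shrink to $x(1)$ as $n\to\infty$. Hence $\phi_1(iy)\to x(1)\in\mathbb R$, and $\sigma$ is a contact point of $\varphi_1$. ∎

By [4, Theorem 1.1], a boundary regular fixed point is a null point of $G(\cdot,t)$ for a.e. $t$. Theorem 1.4(1) extends this to fixed points satisfying (1.2). The next example shows that it is false for general fixed points. Thus the equation can fail even along a constant trajectory.

**Example 6.1.** *There is an evolution family of order $\infty$ such that every $\varphi_{s,t}$ has unrestricted limit $1$ at the point $1$, while for a.e. $t$ the field $G(\cdot,t)$ is holomorphic at $1$ and $G(1,t)\ne0$.*

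Let $\varepsilon_1=1/2$ and $\varepsilon_{k+1}=\exp(-\varepsilon_k^{-2})$. Let $a_k(t)$ have period $\varepsilon_{k+1}$, be equal to $2^k$ on the initial fraction $2^{-k}$ of each period, and vanish elsewhere. Put
$$H(z,t)=1+\sum_{k\ge1}a_k(t)\,q_k(z),\qquad q_k(z)=\frac{\varepsilon_{k+1}}{\varepsilon_{k+1}-z}-\frac{\varepsilon_k}{\varepsilon_k+z}.$$
We have $\operatorname{Im}q_k>0$ and $|q_k(z)|\le2\varepsilon_k/\operatorname{Im}z$ in $\mathbb H$, and $\sum2^k\varepsilon_k<\infty$. So $H$ defines a Herglotz vector field of order $\infty$. By the Borel–Cantelli lemma, for a.e. $t$ only finitely many $a_k(t)$ are non-zero. For these $t$ the function $H(\cdot,t)$ is rational and $H(0,t)=1$.

We show that $0$ is nevertheless fixed. Put $r_k=\sqrt{\varepsilon_{k+1}}$. In the region $r_k\le|z|\le\varepsilon_k/2$,
$$|q_j(z)|\le\frac{4|z|}{\varepsilon_k}\ \ (j<k),\qquad|q_k(z)+1|\le\frac{4|z|}{\varepsilon_k},\qquad|q_j(z)|\le\frac{4\varepsilon_j|z|}{\varepsilon_{k+1}}\ \ (j>k).$$
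Fix $T>0$. Since $\int_0^Ta_j\,dt\le T+1$, in this region we have
$$|H(z,t)-(1-a_k(t))|\le b_k(t)\,|z|,\qquad\text{where}\quad\int_0^Tb_k\,dt\le C_T\,k/\varepsilon_k .$$
Also, the integral of $1-a_k$ over any interval has modulus at most $\varepsilon_{k+1}\le r_k$.

Consider a trajectory that starts on $|z|=r_k$. By Gronwall's inequality, as long as it stays in the region and $t\le T$, it satisfies
$$|z(t)|\le2r_k\,e^{C_Tk/\varepsilon_k}=2\exp\Big(-\frac1{2\varepsilon_k^2}+\frac{C_Tk}{\varepsilon_k}\Big).$$
For large $k$ the right side is less than $\varepsilon_k/2$, so no trajectory crosses the region outwards before time $T$. Hence $|\phi_{s,t}(z)|\le\varepsilon_k/2$ whenever $z\in\mathbb H$, $|z|\le r_k$ and $s\le t\le T$. Thus $\phi_{s,t}(z)\to0$ as $z\to0$.

**Remark 6.2.** Solutions of (1.1) that start on the boundary need not be unique, even for semigroups. For $H(z)=\sqrt z$, both $0$ and $t^2/4$ are solutions starting at $0$. Approximation by interior trajectories, as in Definition 1.1, selects the second, since $\phi_t(z)=(\sqrt z+t/2)^2$.

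**Remark 6.3.** Theorems 1.2 and 1.3 determine the two critical exponents. They do not decide the endpoint cases, namely $\gamma=2$ for arbitrary points and $\gamma=1$ for contact points.
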